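\documentclass[11pt,a4paper]{article}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\sts}{\texttt{STS}}
\newcommand{\test}{\mathsf{Test}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A simple EPTAS for identical machine scheduling\\ with time restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization on identical machines when no machine may work on more than $B$ jobs within a time interval of length one. Jaykrishnan and Levin proved that this problem has an EPTAS, with both $B$ and the number of machines being part of the input. We give a short proof of their theorem. A bounded makespan is handled by one mixed-integer program, which is rounded by a matching followed by round robin. The general case reduces to the bounded one.
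\end{abstract}

\section{Introduction}

An instance of \emph{scheduling with time restrictions} (\sts) consists of $n$ jobs with rational sizes $p_j\ge 0$, a number $m$ of identical machines, and an integer $B\ge2$. Each machine runs its jobs one after another, without preemption and possibly with idle time. Job $j$ occupies $[S_j,C_j)$, where $S_j\ge0$ and $C_j=S_j+p_j$. A schedule is \emph{feasible} if no interval $[\alpha,\alpha+1)$ meets more than $B$ jobs of one machine. Equivalently (cf.\ \cite{Zhang2018}),
\begin{equation}\label{gap}
\text{among any $B+1$ jobs of one machine there are two, $f$ and $g$, with } S_g-C_f\ge1 .
\end{equation}
We work with this form, which also covers jobs of size zero, and we call $S_g-C_f$ the \emph{gap} from $f$ to $g$. The goal is a feasible schedule of minimum makespan $\max_j C_j$. The minimum is denoted by $\opt$.

A polynomial time approximation scheme (PTAS) finds, for each fixed $\eps>0$, a feasible schedule of makespan at most $(1+\eps)\opt$ in polynomial time. The scheme is efficient (an EPTAS) if its running time is at most a computable function of $1/\eps$ times a fixed polynomial in the input length.

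Braun, Chung and Graham \cite{Braun2014} introduced the problem for one machine. Zhang et al.\ \cite{Zhang2018} proved that this case is NP-hard already for $B=2$ and gave a PTAS for every constant $B$. For $B\ge n$, \sts\ is ordinary makespan minimization, which is strongly NP-hard and has an EPTAS \cite{Hochbaum87,Alon98}. For makespans below $1$, it is scheduling with at most $B$ jobs per machine, for which Chen et al.\ \cite{Chen2016} gave an EPTAS.

The theorem proved here, that \sts\ has an EPTAS, is due to Jaykrishnan and Levin \cite{JL}, and theirs is the only earlier proof that we know. They round the sizes, form four classes of jobs, and bring an optimal schedule into a normal form in five steps. Their mixed-integer linear program (MILP) has two levels, with containers nested in machine configurations. To round it, they solve a second, totally unimodular, linear program, repair the fractional assignment, and apply the Best-Fit lemma of \cite{Chen2016}. Makespans below $1$ are passed to the EPTAS of \cite{Chen2016}.

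\paragraph{Outline of the proof and origin of the methods.}
Two observations replace this machinery.
\begin{enumerate}
\item List the jobs of all machines that share a configuration, by position in time and then by decreasing size, and deal the list to these machines cyclically. This balances the loads. It also splits \emph{every} interval of the list evenly, so all the overlapping time restrictions hold at once.
\item It suffices to treat makespans up to $1/\eps^3$. An algorithm for this case can first pack the short jobs into blocks, and then be used again to assign the blocks to machines. Thus one level of configurations is enough.
\end{enumerate}
Sections \ref{sec:structure}--\ref{sec:rounding} treat bounded makespans, including those below $1$, and Section \ref{sec:large} gives the reduction. We use no earlier approximation scheme. The only outside tools are bipartite matching and mixed-integer programming with few integer variables \cite{Lenstra1983,Kannan1987}.

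Several ingredients are borrowed. Guessing the makespan follows \cite{Hochbaum87}, and MILPs with few integer variables are a standard route to an EPTAS \cite{Jansen10,Chen2016}. From \cite{JL} we keep the time grid, time stretching, the summing of the time restrictions over all copies of a pattern, and the use of unit idle periods to separate long jobs and pieces of a schedule. The matching of jobs to sorted unit slots is due to Shmoys and Tardos \cite{ST93}. Both properties of round robin are folklore, and the even splitting of intervals is an elementary case of integer decomposition for totally unimodular systems \cite{BT78}. Integer variables for totals over a class of machines, which are split up afterwards, also appear in a more general setting in \cite{JOS26}, following Koana and Kumabe. Our contribution is to combine these ideas into a short proof.

\section{Guessing, and a description of near optimal solutions}\label{sec:structure}

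\paragraph{Preliminaries.}
Let $1/\eps\ge7$ be an integer and let $p_{\max}=\max_j p_j$. We may assume $m\le n$. If $p_{\max}=0$, then spreading the jobs evenly and starting each as early as possible is optimal. Otherwise we raise every zero size to $\eps p_{\max}/n$. This increases $\opt$ by at most $\eps p_{\max}\le\eps\,\opt$, because later jobs can be delayed accordingly. Restoring the sizes at the end preserves \eqref{gap}. So, at the cost of a factor $1+\eps$, all sizes are positive from now on.

\paragraph{The guess.}
Fix a rational guess $T$ of the makespan with $0<T\le1/\eps^3$, and put
\[
\delta=\eps^4T,\qquad \eta=\eps^5T,\qquad \gamma=\eps^6T .
\]
The upper bound on $T$ is needed only to ensure that $\delta\le\eps$.

\paragraph{Configurations.}
A \emph{configuration} is a sequence of \emph{boxes}. Each box is either \emph{private} or \emph{shared}, and its length is a positive multiple of $\gamma$. We require that the total length is at most $(1+5\eps)T$ and that at most $2/\eps^4$ boxes are shared. A \emph{window} is a nonempty run of consecutive boxes whose \emph{inner} boxes, meaning all but the first and the last, have total length less than $1$. In particular, every single box is a window.

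A configuration consists of at most $2/\eps^6$ steps of length $\gamma$. Each step opens a private box, opens a shared box, or continues a box. Hence there are $2^{O(1/\eps^6)}$ configurations, each with at most $2/\eps^6$ boxes.

\paragraph{Packings.}
A private box of length $\ell$ \emph{admits} the jobs of size at most $\ell$, and a shared box admits the jobs of size at most $\eta$. A \emph{packing} of a set of jobs into a configuration puts every job in a box that admits it, so that
\begin{enumerate}
\item[(a)] every private box holds at most one job;
\item[(b)] every window holds at most $B$ jobs;
\item[(c)] every shared box of length $\ell$ holds jobs of total size at most $\ell$.
\end{enumerate}
In a \emph{loose packing}, the bound in (c) is relaxed to $\ell+\eta$. The next two lemmas translate between packings and schedules of one machine.

\begin{lemma}\label{lem:to-schedule}
A loose packing yields a feasible schedule of its jobs on one machine with makespan at most $(1+7\eps)T$.
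\end{lemma}
\begin{proof}
Extend every shared box by $\eta$, lay the boxes end to end from time $0$, and run the jobs of each box inside it. The makespan is at most $(1+5\eps)T+2\eta/\eps^4=(1+7\eps)T$. Among any $B+1$ jobs, let $f$ be the first and $g$ the last. By (b), the boxes from that of $f$ to that of $g$ do not form a window. So their inner boxes have total length at least $1$, and $S_g-C_f\ge1$.
\end{proof}

\begin{lemma}\label{lem:to-packing}
If a set of jobs has a feasible schedule on one machine with makespan at most $T$, then it has a packing into some configuration.
\end{lemma}
\begin{proof}
Throughout the proof, $S_j$ and $C_j$ refer to the given schedule. Cut $[0,T]$ at each multiple of $\delta$, except that when a multiple is interior to a job, cut at the two ends of that job instead. This gives at most $2/\eps^4$ \emph{segments}, and every job lies in one of them. A segment either has length at most $\delta$ or coincides with a job. In both cases,
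\begin{equation}\label{ends}
S_j\le u+\delta\quad\text{and}\quad C_j\ge v-\delta\qquad\text{for every job $j$ in a segment $[u,v]$.}
\end{equation}

Divide each segment into boxes, in any order. Each of its jobs with $p_j>\eta$ gets a private box of length $p_j$. The remaining length, if positive, becomes one shared box, which holds the other jobs of the segment. Altogether there are at most $2/\eps^4$ shared boxes and at most $T/\eta=1/\eps^5$ private boxes. Now multiply the length of every box by $1+3\eps$ and round it up to a multiple of $\gamma$. The total length becomes at most
\[
(1+3\eps)T+(2/\eps^4+1/\eps^5)\gamma\le(1+5\eps)T .
\]
So we have a configuration, every job is admitted by its box, and (a) and (c) hold.

To check (b), take a window whose first box comes from the segment $[u,v]$ and whose last box comes from the segment $[u',v']$. Every segment strictly between these two was divided into inner boxes of the window. Hence
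\[
u'-v<\frac1{1+3\eps}\le1-2\eps .
\]
By \eqref{ends}, any two jobs $f,g$ of the window satisfy $S_g-C_f\le(u'+\delta)-(v-\delta)<1$. By \eqref{gap}, the window holds at most $B$ jobs.
\end{proof}

\section{A mixed-integer linear program}\label{sec:milp}

\paragraph{Variables.}
We write $(c,k)$ for the $k$th box of configuration $c$, and $\ell_{ck}$ for its length. The integer variable $x_c\ge0$ counts the machines that use $c$. The integer variable $z_{ck}\ge0$ counts the jobs in box $k$, summed over these machines. The real variable $y_{jck}\ge0$ is the fraction of job $j$ placed in these boxes. It is fixed to $0$ unless $(c,k)$ admits $j$.

\paragraph{Constraints.}
There is no objective function, and the constraints are
\begin{align}
\sum_c x_c&=m, \label{machines}\\
\sum_{c,k}y_{jck}&=1 &&\text{for every job $j$,}\label{jobs}\\
\sum_j y_{jck}&=z_{ck} &&\text{for every box $(c,k)$,}\label{counts}\\
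z_{ck}&\le x_c &&\text{for every private box $(c,k)$,}\label{private}\\
\sum_{k\in W}z_{ck}&\le Bx_c &&\text{for every $c$ and every window $W$ of $c$,}\label{windows}\\
\sum_j p_jy_{jck}&\le \ell_{ck}x_c &&\text{for every shared box $(c,k)$.}\label{shared}
\end{align}

\paragraph{Solving the MILP.}
We use the following result \cite{Lenstra1983,Kannan1987}. Given a system of rational linear inequalities of encoding length $L$, in which $d$ of the variables must be integers, one can find a solution or decide that none exists in time $F(d)\cdot L^{O(1)}$, for a computable function $F$. Here $d=2^{O(1/\eps^6)}$, and $L$ is at most $2^{O(1/\eps^6)}$ times a fixed polynomial in the encoding length of the instance and of $T$. So the MILP can be solved within the time allowed for an EPTAS.

\begin{theorem}\label{thm:feasible}
If $\opt\le T$, then the MILP has a solution.
\end{theorem}
\begin{proof}
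Apply Lemma \ref{lem:to-packing} to every machine of an optimal schedule, and give the variables the meanings stated above. Constraints \eqref{machines}--\eqref{counts} hold by definition. Constraints \eqref{private}--\eqref{shared} are (a)--(c), summed over the machines that use $c$.
\end{proof}

\section{Rounding the MILP solution by round robin}\label{sec:rounding}

\begin{theorem}\label{thm:rounding}
A solution of the MILP can be turned into a feasible schedule of makespan at most $(1+7\eps)T$, in time polynomial in the size of the MILP and the solution.
\end{theorem}
\begin{proof}
By \eqref{machines}, we can give each configuration $c$ to exactly $x_c$ machines. By Lemma \ref{lem:to-schedule}, it suffices to distribute the jobs so that every machine gets a loose packing.

\paragraph{Matching jobs to slots.}
For each box $(c,k)$, represent each job $j$ with $y_{jck}>0$ by a piece of length $y_{jck}$. Lay these pieces end to end in non-increasing order of $p_j$. By \eqref{counts} their total length is the integer $z_{ck}$, so we can cut the line into $z_{ck}$ \emph{slots} of length $1$. By \eqref{jobs}, there are $n$ slots over all boxes.

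Join a job to a slot if a piece of the job overlaps the slot in positive length. The pieces of any $r$ jobs have total length $r$, so they overlap at least $r$ slots. By Hall's theorem there is a perfect matching, and we compute one. Every slot now holds one job, and the box of the slot admits this job.

\paragraph{Dealing the slots to the machines.}
Fix a configuration $c$ and write $x=x_c$. If $x=0$, then $c$ has no slots, by \eqref{windows}. Otherwise number the machines of $c$ from $0$ to $x-1$. Number the slots of $c$ consecutively, box after box, and from left to right within each box. Give the job of slot $s$ to machine $s\bmod x$, in the box to which the slot belongs.

\paragraph{Counting jobs.}
Out of any $r$ consecutive slots, a machine gets at most $\lceil r/x\rceil$. By \eqref{private}, a private box consists of at most $x$ consecutive slots. By \eqref{windows}, a window consists of at most $Bx$ consecutive slots. So (a) and (b) hold on every machine.

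\paragraph{Bounding sizes.}
Fix a shared box $(c,k)$. For a slot $s$ of this box, let $w_s$ be the average size of the jobs that overlap it, weighted by the lengths of the overlaps. Summing over the slots of the box and using \eqref{shared} gives
\[
\sum_s w_s=\sum_jp_jy_{jck}\le\ell_{ck}\,x .
\]
Since the pieces were sorted, the job of slot $s$ has size at most $w_{s'}$ for every earlier slot $s'$ of the box.

Consider the slots that one machine gets from this box. The first holds a job of size at most $\eta$. For each later one, say $s$, the slots $s-x,\dots,s-1$ also belong to the box, so the job of $s$ has size at most $(w_{s-x}+\dots+w_{s-1})/x$. These groups of $x$ slots are disjoint for different slots $s$ of the machine. The total size is therefore at most $\eta+\frac1x\sum_sw_s\le\eta+\ell_{ck}$, as a loose packing requires.
\end{proof}

For a job set $J$ and $\mu$ machines, let $\test(J,\mu,T)$ be the procedure that solves the MILP and rounds the solution, if there is one. By Theorems \ref{thm:feasible} and \ref{thm:rounding}, it succeeds whenever $J$ has a feasible schedule of makespan at most $T$ on $\mu$ machines. Whenever it succeeds, it returns a feasible schedule of makespan at most $(1+7\eps)T$.

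\begin{corollary}\label{cor:bounded}
If $\opt\le1/\eps^3$, then a feasible schedule of makespan at most $(1+9\eps)\opt$ can be found with a number of calls to $\test$ that is polynomial in $1/\eps$ and the input length.
\end{corollary}
\begin{proof}
Try $T=1/\eps^3$ and all smaller values of the form $(1+\eps)^rp_{\max}$ with $r=0,1,\dots$, and keep the best schedule found. The number of these values and their encoding lengths are polynomial in $1/\eps$ and the input length. Since $\opt\ge p_{\max}$, one of them satisfies $\opt\le T\le(1+\eps)\opt$. Finally, $(1+7\eps)(1+\eps)\le1+9\eps$.
\end{proof}

Corollary \ref{cor:bounded} also gives a $(1+9\eps)$-approximation for ordinary makespan minimization, with no bound on the optimum: scale the sizes to sum to $1$ and take $B$ larger than the number of jobs.

\section{Reducing a large makespan to a bounded one}\label{sec:large}

\paragraph{Blocks.}
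Call a job \emph{long} if $p_j>1/\eps$, and \emph{short} otherwise. Let $J_0$ be the set of short jobs, and put
\[
h=1/\eps^2,\qquad T_0=h+1/\eps=(1+\eps)h\le1/\eps^3 .
\]
Find the least $\mu\in\{1,\dots,|J_0|\}$ for which $\test(J_0,\mu,T_0)$ succeeds. It exists because each short job fits on a machine of its own. If $J_0$ is empty, let $\mu=0$.

Each of the $\mu$ one-machine schedules obtained has makespan at most $(1+7\eps)T_0\le(1+9\eps)h$. Append idle time to make it a \emph{short block} of length $(1+10\eps)h$. Turn every long job $j$ into a \emph{long block} by appending one unit of idle time. Its length is $p_j+1\le(1+\eps)p_j$.

\paragraph{Scheduling the blocks.}
Every block is feasible by itself and ends with at least one unit of idle time. By \eqref{gap}, any concatenation of blocks is feasible. We therefore treat the at most $n$ blocks as jobs without time restrictions, assign them to the $m$ machines by the $(1+9\eps)$-approximation above, and run them back to back.

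\begin{theorem}\label{thm:large}
If $\opt\ge1/\eps^3$, then this schedule has makespan at most $(1+9\eps)(1+10\eps)(1+\eps)\opt$.
\end{theorem}
\begin{proof}
Since $h\le\eps\,\opt$, it suffices to exhibit an assignment of the blocks in which every machine has load at most $(1+10\eps)(\opt+h)$.

Consider machine $i$ in an optimal schedule, and let $P_i$ be the total size of its long jobs. There are at most $\eps P_i$ of them. Replace each by one unit of idle time, moving the later jobs earlier. The gap from a short job to a later one either stays the same or is at least $1$, so the schedule remains feasible. It now ends by time $\opt-(1-\eps)P_i$.

Group the short jobs of machine $i$ according to the interval $[rh,(r+1)h)$, $r=0,1,\dots$, in which they now start. The number $\mu_i$ of nonempty groups satisfies
\[
\mu_ih\le\opt-(1-\eps)P_i+h .
\]
Each group, shifted back by $rh$, is a feasible one-machine schedule of makespan at most $h+1/\eps=T_0$. By the choice of $\mu$, this gives $\mu\le\sum_i\mu_i$.

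Hence we can distribute the short blocks so that machine $i$ gets at most $\mu_i$ of them. We also give it the blocks of its own long jobs. Its load is at most
\[
(1+\eps)P_i+(1+10\eps)\bigl(\opt-(1-\eps)P_i+h\bigr)\le(1+10\eps)(\opt+h),
\]
because $(1+10\eps)(1-\eps)\ge1+\eps$.
\end{proof}

The scheme runs the algorithm of Corollary \ref{cor:bounded} and the algorithm of this section, and outputs the best schedule found. Every schedule that they produce is feasible, whatever the value of $\opt$, and one of the two guarantees applies. Including the factor lost on jobs of size zero, the approximation ratio is at most
\[
(1+9\eps)(1+10\eps)(1+\eps)^2\le(1+\eps)^{21}.
\]
The running time is dominated by polynomially many calls to $\test$, each of which takes time at most a computable function of $1/\eps$ times a fixed polynomial in the input length. Rescaling $\eps$ gives the theorem of Jaykrishnan and Levin.

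\begin{corollary}
There is an EPTAS for \sts, where $B$ and $m$ are part of the input.
\end{corollary}

\begin{thebibliography}{12}

\bibitem{Alon98}
N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid.
\newblock Approximation schemes for scheduling on parallel machines.
\newblock {\em Journal of Scheduling}, 1(1):55--66, 1998.

\bibitem{BT78}
S.~Baum and L.~E. Trotter, Jr.
\newblock Integer rounding and polyhedral decomposition for totally unimodular systems.
\newblock In {\em Optimization and Operations Research}, Lecture Notes in Economics and Mathematical Systems 157, pages 15--23. Springer, 1978.

\bibitem{Braun2014}
O.~Braun, F.~Chung, and R.~Graham.
\newblock Single-processor scheduling with time restrictions.
\newblock {\em Journal of Scheduling}, 17(4):399--403, 2014.

\bibitem{Chen2016}
L.~Chen, K.~Jansen, W.~Luo, and G.~Zhang.
\newblock An efficient {PTAS} for parallel machine scheduling with capacity constraints.
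\newblock In {\em Combinatorial Optimization and Applications (COCOA)}, pages 608--623, 2016.

\bibitem{Hochbaum87}
D.~S. Hochbaum and D.~B. Shmoys.
\newblock Using dual approximation algorithms for scheduling problems: theoretical and practical results.
\newblock {\em Journal of the ACM}, 34(1):144--162, 1987.

\bibitem{Jansen10}
K.~Jansen.
\newblock An {EPTAS} for scheduling jobs on uniform processors: using an {MILP} relaxation with a constant number of integral variables.
\newblock {\em SIAM Journal on Discrete Mathematics}, 24(2):457--485, 2010.

\bibitem{JOS26}
K.~Jansen, F.~Ohnesorge, and B.~Schumacher.
\newblock A constructive {FPT} algorithm for integer cone optimization with convex costs.
\newblock arXiv:2609.31328, 2026.

\bibitem{JL}
G.~Jaykrishnan and A.~Levin.
\newblock {EPTAS} for parallel identical machine scheduling with time restrictions.
\newblock {\em Journal of Combinatorial Optimization}, 47(2), article 10, 2024.
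\newblock Our description follows the version arXiv:2111.06692, 2021.

\bibitem{Kannan1987}
R.~Kannan.
\newblock Minkowski's convex body theorem and integer programming.
\newblock {\em Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem{Lenstra1983}
H.~W. Lenstra, Jr.
\newblock Integer programming with a fixed number of variables.
\newblock {\em Mathematics of Operations Research}, 8(4):538--548, 1983.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
\newblock An approximation algorithm for the generalized assignment problem.
\newblock {\em Mathematical Programming}, 62:461--474, 1993.

\bibitem{Zhang2018}
A.~Zhang, Y.~Chen, L.~Chen, and G.~Chen.
\newblock On the {NP}-hardness of scheduling with time restrictions.
\newblock {\em Discrete Optimization}, 28:54--62, 2018.

\end{thebibliography}
\end{document}
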